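\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{Qone}{Question 1}
\newtheorem*{Qtwo}{Question 2}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Normal subgroups of odd order in monomial groups]{Character towers and normal subgroups of odd order in monomial groups}
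\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be the class of finite solvable groups in which, for every prime $r$, the $r'$-subgroups induce nilpotent groups on the $r$-chief factors. It contains all $\{p,q\}$-groups and all metanilpotent groups. We prove that a normal subgroup $N$ of odd order in an arbitrary monomial group $G$ is monomial if it has normal subgroups $A\le X$ such that $A$ has abelian Sylow subgroups, $X/A\in\cC$ and $N/X$ is supersolvable. If $|G|$ is odd and the nilpotent residual of $N$ lies in $\cC$, we show that the irreducible characters of $N$ have nilpotent linear limits. The main tool replaces a whole tower of characters by one with better extension properties.
\end{abstract}

\maketitle

\section{Introduction}

An $M$-group, or monomial group, is a finite group all of whose irreducible complex characters are induced from linear characters of subgroups. Such groups are solvable. This paper concerns an old problem about them.

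\begin{Qone}
Must a normal subgroup $N$ of odd order in an $M$-group $G$ be an $M$-group?
\end{Qone}

Normal Hall subgroups of $M$-groups are $M$-groups (Dornhoff \cite{do}, Seitz \cite{se}), while normal subgroups of even order need not be (Dade \cite{da1}, van der Waall \cite{wa}). The answer is known to be yes when $G$ has a Sylow tower (Gunter \cite{gu}), and when $G$ has odd order and is nilpotent-by-supersolvable (Parks \cite{pa}) or of nilpotent length at most $3$ (Huang and Hua \cite{hh}).

Loukaki approached the problem through linear limits. Let $N\unlhd G$ and $\psi\in\Irr(N)$. If $\psi$ lies over a linear character $\lambda$ of a normal subgroup of $G$ contained in $N$, then Clifford theory leads from $(G,N,\psi)$ to the triple $(G(\lambda),N(\lambda),\psi_\lambda)$, where $G(\lambda)$ is the stabilizer of $\lambda$. The result $(G',N',\psi')$ of finitely many such steps is a \emph{linear reduction}. It is a \emph{linear limit} if no further step changes it. We call it \emph{nilpotent} if $N'$ is nilpotent modulo the core of $\Ker(\psi')$ in $G'$. In that case $\psi$ is monomial.

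\begin{Qtwo}
If $G$ is an $M$-group of odd order, does every triple $(G,N,\psi)$ have a nilpotent linear limit?
\end{Qtwo}

In \cite{lo} Loukaki answered both questions positively when $N$ is metanilpotent, and when $G$ is a $\{p,q\}$-group of odd order and $N$ has nilpotent length $3$. Her thesis \cite{lot} does so for all normal subgroups of such a $\{p,q\}$-group; see also Lewis \cite{le}.

Let $\cC$ be the class of solvable groups $X$ such that, for every prime $r$, the Hall $r'$-subgroups of $X/O_{r',r}(X)$ are nilpotent. This is a subgroup-closed saturated formation, defined locally by the classes of groups with nilpotent Hall $r'$-subgroups. It contains the metanilpotent groups, the groups of order $p^aq^b$, and all their direct products. We prove

\begin{thmA}
Let $N$ be a normal subgroup of odd order in an $M$-group $G$. Assume that $N$ has normal subgroups $A\le X$ such that the Sylow subgroups of $A$ are abelian, $X/A\in\cC$, and $N/X$ is supersolvable. Then $N$ is an $M$-group.
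\end{thmA}

\begin{thmB}
Let $N$ be a normal subgroup of an $M$-group $G$, and let $N\le Y\le G$ with $|Y|$ odd. If the nilpotent residual of $N$ lies in $\cC$, then $(Y,N,\psi)$ has a nilpotent linear limit for every $\psi\in\Irr(N)$.
\end{thmB}

Nothing is assumed about $G/N$. The nilpotent length, the $p$-lengths and the number of prime divisors of $N$ are all unbounded. Theorem B with $Y=G$ contains both \cite[Theorem E]{lo} and the theorem of \cite{lot}, and our proof uses neither. Theorem A covers, for example, every $N$ of odd order that has derived length at most $4$, or is metanilpotent-by-supersolvable, or is an extension of a $\{p,q\}$-group by a supersolvable group. It also applies to the $M$-group of nilpotent length $4$ constructed in \cite{hh}, in which a nonlinear primitive character of a subgroup induces irreducibly. That group is an extension of a group with abelian Sylow subgroups by a metanilpotent group, so all its normal subgroups are monomial.

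Our strategy comes from \cite{lo}: if a character does not extend far enough, exchange it for one that does. We have to make the exchange on every chief factor, for several primes at once, without creating new symplectic sections. On a single chief factor we rely on

\begin{thmC}
Let $r$ be an odd prime and $H$ a group of odd order with a normal Hall $r'$-subgroup $L$. Let $H$ act on a nilpotent $r'$-group $D$ of odd order, inducing an $s'$-group on the Sylow $s$-subgroup of $D$ for each prime $s$. Then every finite $\FF_r[D\rtimes H]$-module $V$ has a vector $v\in C_V(H)$ with $C_D(v)=C_D(C_V(L))$.
\end{thmC}

This is a variant of \cite[Theorem 5.1]{lo} and \cite[Theorem 3.1]{hh}, and the change of signs in its proof is Loukaki's. The exchange itself is Theorem D, whose closest predecessors, \cite[Theorem D]{lo} and \cite[Proposition 3.3]{hh}, deal with one normal $q$-subgroup. Theorem E extracts from it the information that we need about $M$-groups.

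We do not settle Questions 1 and 2 in general. Theorem C is false for non-nilpotent $D$, even if $H=1$. Indeed, let $D$ be generated by the Galois group of $\FF_{7^3}/\FF_7$ and the multiplications by elements of norm $1$. Then every vector of $\FF_{7^3}$ has a nontrivial stabilizer in $D$.

Section 2 proves Theorem C. In Section 3 we attach symplectic modules to characters and state Theorems D and E, which are proved in Sections 4 and 5. Theorems A and B follow in Section 6. Apart from some linear groups in Section 5, all groups are finite and solvable. Our notation is that of \cite{is}, except that stabilizers are written $G(\theta)$. If $\theta\in\Irr(X)$ and $B\le G(\theta)/X$, we say that $\theta$ extends to $B$ when it extends to the inverse image of $B$. This can be checked on the Sylow subgroups of $B$ \cite[Corollary 11.31]{is}.

\section{Proof of Theorem C}

Put $S=D\rtimes H$, and call $v\in C_V(H)$ \emph{generic} if $C_D(v)$ centralizes $C_V(L)$. We find a generic vector by induction on $\dim V$. Note that $C_D(v)$ is $H$-invariant. If $C_V(L)=0$, then $0$ is generic. So assume that $C_V(L)\neq0$. Then $C_V(H)\ne0$, as $H/L$ is an $r$-group, and if there is a generic vector there is a nonzero one.

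Suppose that $V$ is not simple. Write its socle as a direct sum of simple modules, add up generic vectors of the summands to get $v$, and put $D_1=C_D(v)$. The averaging idempotents of the $r'$-groups $L$ and $D_1L$ then agree on the socle. As $DL$ is a normal $r'$-subgroup of $S$, every simple $DL$-constituent of $V$ occurs in the socle. So the two idempotents agree on $V$, and $v$ is generic. Hence we may assume that $V$ is simple, and also that $D$ acts faithfully.

Consider a system of imprimitivity $V=\bigoplus V_\omega$ for $S$ with more than one block, and let $D_0$ be the kernel of $D$ on the blocks. Take one block $V_k$, with stabilizer $H_k$ in $H$, from each $H$-orbit. By induction choose $v_k\in V_k$ generic for $D_0H_k$, with $v_k\ne0$ if $C_{V_k}(L\cap H_k)\ne0$. Let $v$ be the sum of the $H$-orbits of the $v_k$. Since $C_V(L)\le\bigoplus C_{V_\omega}(L\cap H_\omega)$, we see that $v\neq0$ and that $C_{D_0}(v)$ centralizes $C_V(L)$. Thus $v$ is generic provided that $C_D(v)\le D_0$. This settles the case where $V_D$ is not homogeneous, so we assume that it is.

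Suppose that $V_A$ is not homogeneous for some abelian $s$-subgroup $A\le D$ that is normal in $S$. Group the homogeneous components of $V_A$ into at least two blocks permuted primitively by $S$. As $D$ is nilpotent and transitive, $D/D_0$ is an abelian $s$-chief factor of $S$ acting regularly on the blocks. Since $H$ induces an $s'$-group on the blocks, it fixes one of them, say $V_0$. No nonzero vector is $S$-conjugate to its negative, because $|S|$ is odd. So $V\setminus\{0\}$ is the disjoint union of two $S$-invariant sets $\Pi$ and $-\Pi$. Changing signs, we arrange that $v_0\notin\Pi$ and $v_k\notin-\Pi$ for $k\neq0$. Then no element of $C_D(v)$ carries a block with nonzero component to $V_0$, or $V_0$ to such a block, unless that block is $V_0$ itself. As $v\ne0$, the group $C_D(v)$ is intransitive on the blocks. Being $H$-invariant, it lies in $D_0$.

In the remaining case every such $A$ is homogeneous on $V$, so it is cyclic and its nonidentity elements fix no nonzero vector. Let $P$ be a Sylow subgroup of $D$. By P.~Hall's theorem \cite[Theorem 5.4.9]{go}, the group $P/Z(P)$ is abelian. Take any nonzero $v\in C_V(H)$. Since $C_P(v)\cap Z(P)=1$, the group $C_P(v)Z(P)$ is abelian and normal in $S$. Hence $C_P(v)=1$. So $C_D(v)=1$, and the theorem is proved. \qed

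\section{Towers and their modules}

Fix an odd prime $p$. For a group $S$ let $\cW(S)$ be the Grothendieck group of finite $\FF_pS$-modules, taken modulo the classes of all modules $M\oplus M^*$. If $S$ acts on a finite abelian group $M$, we write $[M]\in\cW(S)$ for the sum of the composition factors of the Sylow $p$-subgroup of $M$. The self-dual simple modules give independent elements of order $2$ in $\cW(S)$. If $M$ is self-dual, then $[M]$ is the sum of those that have odd multiplicity in $M$. Restriction, induction and inflation are defined on these groups, and inflation is injective.

We call $M$ \emph{symplectic} if it carries an invariant nondegenerate alternating form with values in $\CC^\times$. If $I$ is an isotropic submodule, then $M/I^\perp\cong I^*$, so
\begin{equation}\label{e:perp}
[M]=[I^\perp/I].
\end{equation}
If $M$ is \emph{anisotropic}, that is, has no nonzero isotropic submodule, then every submodule is nondegenerate and $M$ is semisimple. Part (b) of the next lemma is essentially known \cite{da,loh}.

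\begin{lemma}\label{l:detect}
Let $|S|$ be odd, and let $M$ be a self-dual $\FF_pS$-module.
\begin{enumerate}
\item[(a)] If $M$ is symplectic and anisotropic, then it is a direct sum of pairwise non-isomorphic self-dual simple modules.
\item[(b)] If $[M]$ vanishes on every cyclic $p'$-subgroup of $S$, then $[M]=0$.
\item[(c)] Let $Q\unlhd S$ be a $q$-group, where $q\neq p$. Suppose that $[M]$ is inflated from $B/(B\cap Q)$ on every subgroup $B=\langle t\rangle\times R$ of $S$ in which $t$ is a $\{p,q\}'$-element and $R$ is a $q$-group. Then $[M]$ is inflated from $S/Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The module $M$ is an orthogonal sum of simple modules. Suppose that two of them are isomorphic, and identify them. Let $k$ be their endomorphism field and $\sigma$ the adjoint automorphism of $k$ for the first form $\langle\,,\rangle$. If $\sigma=1$, this form comes from a $k$-bilinear alternating form, so the $k$-dimension of the module is even. But that dimension divides $|S|$. Hence $\sigma$ has order $2$. The second form is $\langle ax,y\rangle$ with $a=a^\sigma$. Choosing $c\in k$ with $acc^\sigma=-1$ gives the isotropic submodule $\{(x,cx)\}$, a contradiction.

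(b) The class $[M]$ vanishes on all cyclic subgroups, since their Sylow $p$-subgroups act trivially on simple modules. Artin's induction theorem gives $|S|[M]=0$, while $2[M]=0$.

(c) We must show that $M'=[M,Q]$ has class $0$. If not, choose by (b) a minimal cyclic $p'$-subgroup $C$ on which $[M']\neq0$. Let $\langle t\rangle$ be its Hall $q'$-subgroup, and put $Q_0=C_Q(t)$ and $B=CQ_0$. Then $B\cap Q=Q_0$. By hypothesis $[M,Q_0]$ has class $0$ on $B$. So $M''=C_{M'}(Q_0)$ has the same class as $M'$ on $C$.

Let $g$ generate $C$. The $q'$-parts of the elements of $gQ$ form one $Q$-conjugacy class, and the elements with the same $q'$-part as $g$ are those of $gQ_0$. So the Brauer character of $M'$ has the same average over $gQ_0$ as over $gQ$. The first average is the Brauer character of $M''$ at $g$, and the second is $0$ because $C_{M'}(Q)=0$. By M\"obius inversion, $|C|$ times the characteristic function of the non-generators of $C$ is an integral combination of characters $(1_K)^C$ with $K<C$. Hence $|C|[M'']$ is a combination of classes induced from restrictions of $[M'']$ to proper subgroups of $C$. These all vanish, so $[M'']=0$ on $C$, a contradiction.
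\end{proof}

We shall use the following standard facts; see \cite[Chapters 6, 11 and 13]{is} and \cite[Chapter 2]{iss}.

\begin{enumerate}
\item[(F1)] Let $\Gamma=MU$ with $M\unlhd\Gamma$. If $\varphi\in\Irr(M)$ is invariant and $\varphi_{M\cap U}$ is irreducible, then restriction is a bijection $\Irr(\Gamma|\varphi)\to\Irr(U|\varphi_{M\cap U})$.
\item[(F2)] The product of a $\pi$-special and a $\pi'$-special character is irreducible and determines its factors. Restriction to a subgroup of $\pi'$-index maps $\pi$-special characters injectively to $\pi$-special characters. Let $\alpha$ be an invariant $\pi$-special character of $W\unlhd M$. If $M/W$ is a $\pi'$-group, then $\alpha$ has a unique $\pi$-special extension to $M$. If $M/W$ is a $\pi$-group, then all members of $\Irr(M|\alpha)$ are $\pi$-special.
\item[(F3)] Let $V=M/W$ be abelian and $\alpha\in\Irr(W)$ invariant in $M$. Then $\alpha$ defines an alternating form on $V$, whose isotropic subgroups are those to which $\alpha$ extends. The group $\Irr(V)$ acts transitively on $\Irr(M|\alpha)$ by multiplication, and the stabilizer is the annihilator of the radical of the form.
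\item[(F4)] Let $\alpha$ be an invariant irreducible character of $W\unlhd M$. An automorphism of $M$ of order prime to $|M:W|$ that fixes $\alpha$ and centralizes $M/W$ fixes every member of $\Irr(M|\alpha)$.
\item[(F5)] For odd $r$, an $r$-group $E$ of class at most $2$ is an abelian group under Baer's addition $x+y=xy[y,x]^{1/2}$. So if an $r'$-group $O$ acts on $E$, then $E=C_E(O)\oplus T$, where $T$ is the additive commutator of $E$ and $O$.
\end{enumerate}

Now let $X$ be a normal subgroup of odd order in $G$, and fix a series $1=X_0<\dots<X_n=X$ whose factors are chief factors of $G$. We call $i$ a $\pi$-\emph{level} if $X_i/X_{i-1}$ is a $\pi$-group. A \emph{tower} of length $i$ (compare \cite{lot}) is a sequence of characters $\gamma_1,\dots,\gamma_i$ chosen as follows. Starting from $G_0=G$, $W_0=1$ and $\gamma_0=1$, we take
\[
W_j=G_{j-1}\cap X_j,\qquad \gamma_j\in\Irr(W_j|\gamma_{j-1}),\qquad G_j=G_{j-1}(\gamma_j).
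\]
By Clifford theory $\theta_i=\gamma_i^{X_i}$ is irreducible, and each member of $\Irr(X_i)$ arises from exactly one $X_i$-conjugacy class of towers. Moreover $G(\theta_i)=X_iG_i$ and $X_i\cap G_i=W_i$. For $X_i\le U\le G$, induction is a bijection $\Irr(U\cap G_i|\gamma_i)\to\Irr(U|\theta_i)$. In particular $\gamma_i$ and $\theta_i$ extend to the same subgroups of $G_i/W_i\cong G(\theta_i)/X_i$.

Let $V_j$ be the quotient of $W_j/W_{j-1}$ by the radical of the form defined by $\gamma_{j-1}$. It is a symplectic $G_j$-module, which we regard as a section of $X_j/X_{j-1}$. We call $X$ \emph{tame} if, for every tower of any length $i\le n$ and every $Y$ of odd order with $W_i\le Y\le G_i$, the class $[V_1]+\dots+[V_i]\in\cW(Y)$ is inflated from $Y/W_i$. In that case it defines a class
\[
w(\theta_i)\in\cW(B)\qquad\text{for each $B\le G(\theta_i)/X_i$ of odd order.}
\]
These classes are compatible with restriction and do not depend on the choice of a tower for $\theta_i$. We can now state our two main tools.

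\begin{thmD}
Assume that $X\in\cC$ is tame. Let $\pi$ be a set of primes with $p\notin\pi$, and let $X\le Y\le G$ with $|Y|$ odd. Suppose that $Y/X=P\rtimes C$, where $P$ is a nilpotent $\pi'$-group and $C$ is a nilpotent $\pi$-group. If $\theta\in\Irr(X)$ is $Y$-invariant, then there is a $Y$-invariant $\theta^\nu\in\Irr(X)$ such that
\begin{enumerate}
\item[(a)] $w(\theta^\nu)=w(\theta)$ on $Y/X$;
\item[(b)] $\theta^\nu$ extends to $C$;
\item[(c)] $\theta^\nu$ extends to $P$ if $\theta$ does.
\end{enumerate}
\end{thmD}

\begin{thmE}
Assume that $G$ is an $M$-group and that $X\in\cC$ is tame. Let $\theta\in\Irr(X)$, let $q\ne p$ be an odd prime, and let $B=\langle t\rangle\times R_0\le G(\theta)/X$, where $t$ is a $\{2,p,q\}'$-element and $R_0$ is a $q$-group. Then there are a subgroup $H$ of $G/X$ containing $B$ and a symplectic $\FF_pH$-module $U$, centralized by $O_{p'}(H)$, such that $w(\theta)=[U]$ on $B$.
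\end{thmE}

\section{Proof of Theorem D}

We need two lemmas. In both of them $r$ is a prime.

\begin{lemma}\label{l:class}
Let $J\in\cC$.
\begin{enumerate}
\item[(a)] If $J$ is generated by $s$-elements for one prime $s\neq r$, then $O^{r'}(J)$ is an $\{r,s\}$-group.
\item[(b)] Suppose that $J$ is generated by $r'$-subgroups $J_s$, one for each prime $s\ne r$, where $J_s$ is generated by $s$-elements. Then $O^{r'}(J)$ is an $r$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u\notin\{r,s\}$ be a prime. The group $J/O_{u',u}(J)$ is the product of a nilpotent Hall $u'$-subgroup and a Hall $\{u,s\}$-subgroup that share a Sylow $s$-subgroup. The first factor normalizes this Sylow subgroup, so its normal closure lies in the second. Hence $J/O_{u',u}(J)$ is a $\{u,s\}$-group, and all $r$-elements of $J$ lie in $O_{u'}(J)$.

(b) For distinct primes $s,u\neq r$, part (a) shows that $O^{s'}(J)\cap O^{u'}(J)$ has a normal Sylow $r$-subgroup. So does the product of these normal subgroups. Modulo that product the $J_s$ commute with one another, so they generate an $r'$-group.
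\end{proof}

The second lemma belongs to Isaacs' theory of fully ramified characters \cite{is73}. We include a proof.

\begin{lemma}\label{l:extend}
Let $\Gamma=BU$, where $B$ and $W=B\cap U$ are normal in $\Gamma$ and $B/W$ is an abelian $r$-group, with $r$ odd. Let $J/W$ be a normal $r'$-subgroup of $U/W$ with $C_{B/W}(J)=1$. Let $\alpha\in\Irr(W)$ be $\Gamma$-invariant, and let $\alpha_B$ be the unique $J$-invariant member of $\Irr(B|\alpha)$. If $\alpha$ extends to an $r$-subgroup $R/W$ of $U/W$, then $\alpha_B$ extends to $BR$.
\end{lemma}

\begin{proof}
Passing to an isomorphic character triple, we may assume that $W$ is central and that $\alpha$ is linear and faithful. Apply (F5) to the Sylow $r$-subgroup of $B$. It gives a $U$-invariant transversal $T$ for $W$ in $B$, and $wx\mapsto wx^{-1}$ ($w\in W$, $x\in T$) is an automorphism $\iota$ of $B$ commuting with $U$. By uniqueness $\iota$ fixes $\alpha_B$.

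Let $\rho$ afford $\alpha_B$, of degree $e$, and let $I$ be a matrix with $I^2=1$ that induces $\iota$ on $\rho(B)$. The $J$-invariance of $\alpha_B$ forces $\rho$ to be trivial on $T\cap Z(B)$. So the set $\rho(T)$ is a basis of the matrix algebra, which $\iota$ permutes with exactly one fixed point. Hence $\operatorname{tr}(I)^2=1$, and $I$ has an eigenspace of dimension $(e+1)/2$. This number is prime to $r$.

The action of $R/W$ on $\rho(B)$ is induced by a projective representation $\omega$. It commutes with $I$ up to scalars, hence exactly, since $\operatorname{tr}(I)\ne0$. So its factor set belongs to a projective representation of degree $(e+1)/2$ of an $r$-group, and we may take $\omega$ to be an ordinary representation of $R/W$. If $\hat\alpha$ extends $\alpha$ to $R$, then $bu\mapsto\hat\alpha(u)\rho(b)\omega(u)$ extends $\rho$.
\end{proof}

We turn to Theorem D. For any tower put $Y_i=Y\cap G_i$. By (F2) and \cite[Theorem 6.16]{is} we can write $\gamma_j=\alpha_j\beta_j$, with $\alpha_j$ $\pi$-special and $\beta_j$ $\pi'$-special. At a $\pi$-level, $\beta_j$ is the $\pi'$-special extension of $\beta_{j-1}$, while $\alpha_j$ may be any member of $\Irr(W_j|\alpha_{j-1})$. At a $\pi'$-level the roles are reversed.

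Start with a tower for $\theta$, and let $K$ be a Hall $\pi'$-subgroup of its group $Y_n$. Then $K_j=K\cap X_j$ is a Hall $\pi'$-subgroup of $W_j$, the restriction $\delta_j$ of $\beta_j$ to $K_j$ is irreducible, and $K/K_n\cong P$ is nilpotent. We keep $K$ and the $\delta_j$ fixed and let the tower vary.

Call a tower of length $i$ \emph{compatible} if $K\le Y_i$ and, for all $j\le i$, the group $K_j$ is a Hall $\pi'$-subgroup of $W_j$ on which $\beta_j$ restricts to $\delta_j$. For such a tower and $j\ge i$, (F1) gives a unique $\beta_{ij}\in\Irr(W_iK_j|\beta_i)$ that restricts to $\delta_j$. It is $\pi'$-special, it restricts to $\beta_{i-1,j}$, and for $j>i$ it restricts to a multiple of $\beta_{i,j-1}$. By (F2), an element normalizing $W_iK_j$ and $W_{i-1}K_j$ fixes $\beta_{ij}$ if and only if it fixes $\beta_{i-1,j}$.

At a $p$-level $j$, the section $V_j$ of $X_j/X_{j-1}$ is dual to the stabilizer of $\delta_j$ in $\Irr(K_j/K_{j-1})$. So it is the same for all compatible towers. Let $\bV$ be the direct sum of these sections over all $p$-levels $j\le n$.

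Given a compatible tower of length $i$, an \emph{enlargement} of level $j$, where $j>i$ is a $\pi'$-level, is a subgroup $\Delta$ such that
\[
W_iK_j<\Delta\le X_j,\qquad \Delta\cap X_{j-1}=W_iK_{j-1},\qquad \Delta\text{ fixes }\beta_{i,j-1}.
\]
A \emph{witness} for the tower is a subgroup $H$ with $W_iK\unlhd H\le Y_i$ such that
\begin{enumerate}
\item[(W1)] $H/W_iK$ is a nilpotent $\pi$-group, and $H$ fixes $\beta_{in}$;
\item[(W2)] $H$ normalizes no enlargement contained in $Y_i$;
\item[(W3)] $H$ has a subgroup $H^0$, with $XH^0=Y$, on which $[\bV]$ is the inflation of $w(\theta)$.
\end{enumerate}
By (W1) the group $H$ acts on $\bV$. As $X$ is tame and $W_i$ centralizes $V_j$ for $j>i$, the class $[\bV]\in\cW(H)$ is inflated from $H/W_i$. So in (W3) we may replace $H^0$ by $W_iH^0$. Conditions (W2) and (W3) pass to overgroups of $H$. For the original tower of $\theta$, the group $Y_n$ is a witness.

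\begin{claim}\label{c:lift}
If $H$ is a witness for a compatible tower of length $i\ge1$, then its truncation to length $i-1$ has a witness $H'$ with $W_iH'=H$.
\end{claim}

\begin{proof}
Suppose that $i$ is a $\pi'$-level, so that $Y_{i-1}\cap X_i=W_{i-1}K_i$. An enlargement $\Delta\le Y_{i-1}$ for the truncation then has level $j>i$. It fixes $\beta_i$ and the canonical extension $\alpha_i$, so it lies in $Y_i$. Hence $H'=H$ will do.

Now let $i$ be an $r$-level with $r\in\pi$. Put $W=W_{i-1}$ and $V=W_i/W$. By the Frattini argument $H=W_iN_H(WK)$. Let $H'/WK$ be a Carter subgroup of the $\pi$-group $N_H(WK)/WK$. Then $W_iH'=H$, and $H'$ satisfies (W1). It satisfies (W3) with the subgroup $H'\cap W_iH^0$. Let $L/W$ be the normal Hall $r'$-subgroup of $H'/W$. Since Carter subgroups are maximal nilpotent subgroups, $C_V(L)\le H'/W$.

Suppose that $H'$ normalizes an enlargement $\Delta\le Y_{i-1}$ for the truncation. Then $[\Delta,H'\cap W_i]\le\Delta\cap W_i=W$. So the $r'$-groups $\Delta L/W$ and $L/W$ have the same fixed points on $V$, and hence on $\Irr(V)$. By (F3) and Glauberman's lemma \cite[13.8 and 13.9]{is}, they have the same fixed points on $\Irr(W_i|\alpha_{i-1})$. Thus $\Delta$ fixes $\alpha_i$, and $\Delta\le Y_i$. Then $W_i\Delta$ is an enlargement in $Y_i$ normalized by $H$, a contradiction.
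\end{proof}

By Claim \ref{c:lift} the tower of length $0$ has witnesses. Choose one, $H_0$, for which the sequence $(|X_nH_0|,|X_{n-1}H_0|,\dots,|X_0H_0|)$ is lexicographically largest. We shall construct a new compatible tower such that, for each $i$,
\begin{equation}\label{e:goal}
\text{$W_iH_0$ is a witness in length $i$, and $\alpha_i$ extends to $W_iH_0$.}
\end{equation}
This holds for $i=0$. Assume it for $i-1$, and put
\[
W=W_{i-1},\qquad W^+=W_i=Y_{i-1}\cap X_i,\qquad H=WH_0.
\]
No witness in length $i-1$ contains $H$ properly. Otherwise Claim \ref{c:lift} would give a witness $H'$ in length $0$ with $X_{i-1}H'>X_{i-1}H_0$, against the choice of $H_0$.

If $i$ is a $\pi'$-level, then $W^+=WK_i$, for otherwise $W^+$ would be an enlargement normalized by $H$. Take $\beta_i=\beta_{i-1,i}$. Then $H$ is a witness in length $i$. The character $\alpha_i$ extends to the Sylow subgroups of $H/W^+$, by (F1) for primes in $\pi$ and by (F2) for the others. So \eqref{e:goal} holds.

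From now on $i$ is an $r$-level with $r\in\pi$. Put $V=W^+/W$. Let $L/W$ be the normal Hall $r'$-subgroup of $H/W$, and $R/W$ a Sylow $r$-subgroup. Only $\alpha_i$ has to be chosen, and the characters $\beta_{ij}$ and the enlargements in length $i$ do not depend on it. Let $\cE$ be the set of those enlargements in length $i$ that lie in $Y_{i-1}$ and are normalized by $H$.

\begin{claim}\label{c:max}
Suppose that $W^+H\le H_1\le Y_{i-1}$, where $|H_1:W^+H|$ is a power of $r$, the subgroup $W^+K$ is normal in $H_1$ with nilpotent quotient, and $H_1$ fixes $\beta_{in}$. Then $H_1=W^+H$. Moreover $C_V(L)\le R/W$.
\end{claim}

\begin{proof}
The group $H_2=N_{H_1}(L)$ contains $H$, normalizes $WK$ and fixes $\beta_{i-1,n}$. Its $r$-elements centralize $L/WK\cong W^+L/W^+K$, so $H_2/WK$ is a nilpotent $\pi$-group. Thus $H_2$ is a witness in length $i-1$, and $H_2=H$. The Frattini argument gives $H_1=W^+H_2=W^+H$. Taking $H_1=W^+H$ shows that $N_{W^+}(L)\le H$, which gives the last assertion.
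\end{proof}

\begin{claim}\label{c:seen}
No member of $\cE$ centralizes $C_V(L)$.
\end{claim}

\begin{proof}
Suppose that $\Delta\in\cE$, of level $j$, does. The complements to $V$ in $\Delta L/W$ that contain $L/W$ are conjugate under $C_V(L)$. So there is only one, say $L_1/W$, and $H$ normalizes it. The group $\Delta_0=\Delta\cap L_1$ satisfies $WK_j<\Delta_0$ and $\Delta_0\cap X_{j-1}=WK_{j-1}$, and it fixes $\beta_{i-1,j-1}$. It is therefore an enlargement in length $i-1$, which contradicts (W2).
\end{proof}

Let $\cD$ consist of those $\Delta\in\cE$, of any level $j$, for which $H$ acts irreducibly on the elementary abelian group $\Delta/W^+K_j$. We call $\Delta$ an $s$-\emph{member} if this is an $s$-group. Every member of $\cE$ contains a member of $\cD$. Let $J$ be generated by $W^+K_n$ and all members of $\cD$.

Since $O_{r',r}(X)$ centralizes $X_i/X_{i-1}$ and $X\in\cC$, we have:
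\begin{equation}\label{e:nil}
\text{every $r'$-subgroup of $(X\cap Y_{i-1})/W^+$ induces a nilpotent group on $V$.}
\end{equation}
Let $\Delta$ be an $s$-member of level $j$. Irreducibility and Claim \ref{c:seen} give $C_\Delta(V)\le W^+K_j$. So \eqref{e:nil}, applied to $\Delta K_n$, shows that $K_n$ induces an $s$-group on $\Delta/W^+K_j$. That group is normal in the irreducible group induced by $H$, so it is trivial. As $K/K_n$ is nilpotent, the Sylow $s$-subgroup of $K/K_n$ acts trivially for the same reason.

Thus $W^+K_n\unlhd JH$. We use bars for images modulo $W^+K_n$. We have shown that
\begin{equation}\label{e:coprime}
\text{the normal Sylow $s$-subgroup of $\bar H$ centralizes $\bar\Delta$ for each $s$-member $\Delta$.}
\end{equation}

\begin{claim}\label{c:principal}
The group $J/W^+$ is an $r'$-group.
\end{claim}

\begin{proof}
Suppose not. Take $j$ maximal such that the members of $\cD$ of level at least $j$ generate a group whose order modulo $W^+$ is divisible by $r$. If the $s$-members among them already do so for some prime $s$, let $J_0$ be the group that these $s$-members generate. Otherwise let $J_0$ be generated by all members of level at least $j$. Put $M=O^{r'}(\bar J_0)\neq1$. By Lemma \ref{l:class}, $M$ is an $\{r,s\}$-group in the first case and an $r$-group in the second. In both cases $\bar L$ induces on $M$ a group of order prime to $|M|$, by \eqref{e:coprime}.

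By the choice of $j$, all $r$-elements of $J_0$ lie in $X_{j-1}$. They fix $\beta_{i,j-1}$, because the generators of $J_0$ do, and they centralize $W^+K_n/W^+K_{j-1}$. So they fix $\beta_{in}$, by (F4). Let $R_1$ be a Sylow $r$-subgroup of $C_M(\bar L)$ normalized by $\bar R$. Claim \ref{c:max} applies to the inverse image of $\bar HR_1$, and gives $R_1\le\bar H$.

Let $M/M_1$ be a chief factor of $\bar J_0\bar H$. It is an $r$-group, and by coprime action $R_1$ covers $Z=C_{M/M_1}(\bar L)$. For each generator $\Delta$ of $J_0$ we have $[R_1,\bar\Delta]\le M\cap\bar\Delta\le M_1$. So $Z$ is central in the external semidirect product $\Gamma=(\bar J_0/M_1)\rtimes\bar L$. The Hall $r'$-subgroups of $\Gamma$ that contain $\bar L$ are conjugate under $Z$, so there is only one. It contains the image of every generator $\Delta$, hence equals $\Gamma$. This is absurd.
\end{proof}

\begin{claim}\label{c:choose}
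Some $H$-invariant $\alpha_i\in\Irr(W^+|\alpha_{i-1})$ extends to $W^+H$ and is fixed by no member of $\cD$.
\end{claim}

\begin{proof}
By Claim \ref{c:principal} we can choose a complement $J_1/W$ to $V$ in $JL/W$ that contains $L/W$. Write $V=V_0\times(B/W)$, where $V_0=C_V(J_1)$ and $B/W=[V,J_1]$. With $U=N_{JH}(J_1)$ we have $JH=BU$ and $B\cap U=W$. The group $R$ permutes the complements containing $L/W$, and its subgroup $R\cap W^+$ is transitive on them by Claim \ref{c:max}. As $V_0\le(R\cap U)/W$, it follows that $W^+R=B(R\cap U)$.

By Lemma \ref{l:extend}, the $J_1$-invariant member of $\Irr(B|\alpha_{i-1})$ has an extension to $W^+R$. Let $\alpha^0$ be its restriction to $W^+$. Then $\alpha^0$ is fixed by $R$, and by $J_1$ in view of (F4). So it is $JH$-invariant.

Now $\bar J\bar H$ acts on the group of $K_n$-fixed elements of $\Irr(V/V_0)$. The group $D$ induced there by $\bar J$ is a nilpotent $r'$-group, by \eqref{e:nil} and Claim \ref{c:principal}. Its Sylow $s$-subgroup is generated by the images of the $s$-members. So \eqref{e:coprime} allows us to apply Theorem C to $D\rtimes\bar H$. We get an $H$-invariant $\mu\in\Irr(V/V_0)$ whose stabilizer in $J$ fixes all $L$-invariant elements of $\Irr(V/V_0)$. If some $\Delta\in\cD$ fixed $\mu$, then $\Delta L$ and $L$ would have the same fixed points on $\Irr(V)$, and hence on $V$. So by Claim \ref{c:seen} no member of $\cD$ fixes $\mu$.

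Put $\alpha_i=\mu\alpha^0$. It is $H$-invariant. It extends to $W^+R$, since $\mu$ has an extension that is trivial on $R\cap U$. Let $S/W$ be a Sylow $u$-subgroup of $H/W$ with $u\ne r$. Extend $\alpha_{i-1}$ to $S$ and induce to $W^+S$. The multiplicity of $\alpha_i$ in the result is a power of $r$. So it is prime to $u$ in some irreducible constituent, and that constituent extends $\alpha_i$. Hence $\alpha_i$ extends to $W^+H$.

Finally, let $I$ be the stabilizer of $\alpha^0$ in $\Irr(V)$. For the form of $\alpha_{i-1}$, the subgroup $C_V(L)$ is isotropic, because $\alpha_{i-1}$ extends to $R$, and it is orthogonal to $[V,L]$. So it lies in the radical, and $C_I(L)=1$ by (F3). If $\Delta\in\cD$ fixes $\alpha_i$, then the $r'$-group $\Delta L/W^+$ stabilizes the coset $\mu I$ and so fixes an element of it. But $\mu$ is the only $L$-invariant element of $\mu I$. Thus $\Delta$ fixes $\mu$, a contradiction.
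\end{proof}

With this choice of $\alpha_i$ the group $W^+H$ is a witness in length $i$. So \eqref{e:goal} holds for all $i\le n$. Let $\theta^\nu$ be the character of $X$ given by the new tower. It is invariant in $Y=XH_0$. On the subgroup $H^0$ of (W3), both $w(\theta)$ and $w(\theta^\nu)$ inflate to $[\bV]$, which proves (a). The new $\alpha_n$ extends to $C$ by \eqref{e:goal}, and $\beta_n$ does so by (F2), which proves (b). For any compatible tower of length $n$, the character $\alpha_n$ extends to $W_nK$. So by \cite[Theorem 6.16]{is} and (F1), $\gamma_n$ extends to $W_nK$ if and only if $\delta_n$ extends to $K$. This proves (c), and with it Theorem D. \qed

\section{Proof of Theorem E}

We first follow a monomial character along a tower. By a \emph{Heisenberg group} on a complex vector space $\cM$ we mean an irreducible group $E\le\GL(\cM)$, containing the scalars, such that $U=E/\CC^\times$ is finite, abelian and of odd order. Commutation makes $U$ symplectic, and a transversal for $\CC^\times$ in $E$ is a basis of $\operatorname{End}(\cM)$. An operator that normalizes $E$ and centralizes $U$ lies in $E$. If $I\le U$ is isotropic, then on each weight space of the inverse image of $I$, the inverse image of $I^\perp$ induces a Heisenberg group with quotient $I^\perp/I$.

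\begin{lemma}\label{l:mono}
Assume that $X$ is tame. Let $\theta\in\Irr(X)$, and let $\chi\in\Irr(G|\theta)$ be monomial. Then $\chi$ is induced from a member of $\Irr(\Gamma|\theta)$, for some $\Gamma$ with $X\le\Gamma\le G(\theta)$ that has the following property. There is a symplectic $\FF_p[\Gamma/X]$-module, centralized by $O_{p'}(\Gamma/X)$, whose class is $w(\theta)$ on every subgroup of odd order of $\Gamma/X$.
\end{lemma}

\begin{proof}
Take a tower for $\theta$. Let $\cG_i$ be a module affording $\gamma_i$, with the associated projective action of $G_i$. We show by induction on $i$ that there exist
\begin{itemize}
\item a subgroup $H\le G_i$ and a projective representation of $HW_i/W_i$ on a space $\cM$, such that $\cG_i\otimes\cM$ is an $HW_i$-module inducing $\chi$;
\item a Heisenberg group $E$ on $\cM$, normalized by $H$, whose quotient $U$ satisfies $[U]=[V_1]+\dots+[V_i]$ in $\cW(H)$.
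\end{itemize}
For $i=0$ this holds with $\dim\cM=1$, because $\chi$ is monomial. Suppose that it holds for some $i$. Note that $H$ acts irreducibly on $\cM$. We make two observations.

First, we may assume that $U$ is anisotropic. For if $I$ is an isotropic submodule, then $H$ permutes the corresponding weight spaces transitively. We can replace $\cM$ by one of them, $H$ by its stabilizer and $U$ by $I^\perp/I$, using \eqref{e:perp}.

Second, for each prime $s$, the group $O=O_{s'}(HW_i/W_i)$ centralizes the Sylow $s$-subgroup $U_s$ of $U$ (compare \cite[Lemma 4.4]{da}). Indeed, the elements $x\in E$ with $x^{|U_s|}=1$ form a finite $s$-group covering $U_s$. Applying (F5) to it, we get an $H$-invariant subset $T$ of $E$ that maps bijectively onto $[U_s,O]$. The sum in $\operatorname{End}(\cM)$ of the elements of $T$ commutes with $H$, so it is a scalar. As these elements are linearly independent, $T=\{1\}$.

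Now let $i<n$. Conjugating in $G_i$, we may assume that the irreducible $HW_{i+1}$-module induced by $\cG_i\otimes\cM$ lies over $\gamma_{i+1}$. Put $H'=H(\gamma_{i+1})$. The $\gamma_{i+1}$-homogeneous component of that module is an $H'W_{i+1}$-module $\cG_{i+1}\otimes\cM'$ inducing $\chi$. By Mackey's formula and reciprocity,
\[
\cM'=\Hom_{HW_i\cap W_{i+1}}(\cG_{i+1},\cG_i\otimes\cM).
\]
Write $\cG_{i+1}=\cG_i\otimes\cB$. Then $W_{i+1}/W_i$ acts projectively on $\cB$, and together with the scalars it gives a Heisenberg group with quotient $V_{i+1}$. So $\cB^*\otimes\cM$ carries a Heisenberg group $E_1$, normalized by $H'$, with quotient $V_{i+1}\oplus U$. As a projective $H'$-module, $\cM'$ is the space of fixed points on $\cB^*\otimes\cM$ of $A=(HW_i\cap W_{i+1})/W_i$.

The group $A$ is abelian and normal in $HW_i/W_i$. Since $U$ is semisimple, the second observation shows that $A$ centralizes $U$. So $A$ acts through $E_1$. As $A$ has nonzero fixed points, its image $I$ in $V_{i+1}\oplus U$ is isotropic, and $\cM'$ is one of the corresponding weight spaces. Therefore $\cM'$ carries a Heisenberg group, normalized by $H'$, with quotient $I^\perp/I$. By \eqref{e:perp} this completes the induction.

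For $i=n$ take $\Gamma=HX$ and the module $U_p$, with $U$ anisotropic. Each subgroup of odd order of $\Gamma/X$ is the image of a subgroup of odd order of $H$, on which $[U]$ and $w(\theta)$ have the same inflation.
\end{proof}

Next we force $\Gamma$ to contain a given subgroup. Let $S=G(\theta)/X$, and let $(\tilde S,Z,\zeta)$ be a character triple isomorphic to $(G(\theta),X,\theta)$, with $Z$ central and $\zeta$ faithful. An element $t\in S$ with inverse image $\tilde t$ gives a homomorphism
\[
\varepsilon_t\colon C_S(t)\to\CC^\times,\qquad y\mapsto\zeta([\tilde t,\tilde y]),
\]
whose values are $o(t)$-th roots of unity. Elements with $\varepsilon_t=1$ play a similar part in \cite[Lemma 2.3]{hh}.

\begin{lemma}\label{l:contain}
Let $t\in S$ be a $q'$-element with $\varepsilon_t=1$, and suppose that $\theta$ extends to a Sylow $q$-subgroup $R$ of $C_S(t)$. Then there is $\xi\in\Irr(G(\theta)|\theta)$ such that $\Gamma/X$ contains an $S$-conjugate of $\langle t\rangle\times R$ whenever $\xi$ is induced from a subgroup $\Gamma\ge X$.
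\end{lemma}

\begin{proof}
We work in $\tilde S$. Let $\tilde R$ and $\tilde B$ be the inverse images of $R$ and $\langle t\rangle\times R$, and extend $\zeta$ to a linear character $\mu$ of $\tilde B$. The function $\varphi=\sum_{\lambda\in\Irr(\langle t\rangle)}\lambda(t)^{-1}\lambda\mu$ equals $o(t)\mu$ on $\tilde t\tilde R$ and vanishes elsewhere. Since $\varepsilon_t=1$, we get
\[
\varphi^{\tilde S}(\tilde t)=o(t)\,\mu(\tilde t)\,|C_S(t):\langle t\rangle R|.
\]
This is nonzero modulo a prime ideal $\mathfrak q$ over $q$ in the ring of algebraic integers. So $\xi(\tilde t)\notin\mathfrak q$ for some $\xi\in\Irr(\tilde S|\zeta)$.

If $\xi$ is induced from a character $\eta$ of $\tilde\Gamma$, then $\xi(\tilde t)$ is the sum of the values $\eta(x\tilde tx^{-1})$ over the cosets $\tilde\Gamma x$ fixed by $t$. The $q$-group $R$ permutes these cosets, and the terms are constant on its orbits. So $R$ fixes one of them.
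\end{proof}

\begin{proof}[Proof of Theorem E]
Consider the pairs $(\theta',R)$ in which $R\ge R_0$ is a $q$-subgroup of $G/X$ centralizing $t$, the character $\theta'\in\Irr(X)$ is fixed by $\langle t\rangle R$, and $w(\theta')=w(\theta)$ on $B$. Fix an $R$ of largest order that occurs. Let $\Theta$ be the set of those $\theta'$ that are paired with $R$ and extend to $R$. Theorem D, with $\pi=p'$ and $Y/X=\langle t\rangle\times R$, shows that $\Theta$ is not empty. For $\theta'\in\Theta$ put
\[
S=G(\theta')/X,\qquad S_1=C_S(t)\cap N_S(R).
\]
By maximality $R$ is a Sylow $q$-subgroup of $C_S(t)$.

Now let $\pi=\{2,p,q\}'$, and fix a chief series $1=M_0<\dots<M_m=G/X$. Among all pairs $(\theta',C)$, with $\theta'\in\Theta$ and $C$ a nilpotent $\pi$-subgroup of $S_1$, choose one for which $(|M_mC|,\dots,|M_0C|)$ is lexicographically largest. Theorem D, with $Y/X=R\rtimes C$, lets us change $\theta'$ within $\Theta$, keeping $C$, so that $\theta'$ extends to $C$.

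We claim that $C$ is a Carter subgroup of any Hall $\pi$-subgroup $S_\pi\ge C$ of $S_1$. Suppose that this is true modulo $M_k\cap S_\pi$, and work modulo $M_{k-1}\cap S_\pi$. There $V=M_k\cap S_\pi$ is an abelian $r$-group for some prime $r$. So $C\cdot C_V(O_{r'}(C))$ is a Carter subgroup of $CV$, and hence of $S_\pi$. It is the image of a nilpotent subgroup, so by maximality it is the image of $C$. The claim follows by descending induction on $k$.

In particular $t\in C$, and $C$ covers every abelian $\pi$-quotient of $S_1$. The image of $\varepsilon_t$ is a $\pi$-group. So its kernel contains $R$, and by the Frattini argument $\varepsilon_t(C_S(t))=\varepsilon_t(S_1)=\varepsilon_t(C)$. This last group is trivial, since $\theta'$ extends to $C$.

Thus Lemma \ref{l:contain} gives a character $\xi\in\Irr(G(\theta')|\theta')$. The irreducible character $\xi^G$ is monomial, so Lemma \ref{l:mono} provides a subgroup $\Gamma$, from which $\xi$ is induced, and a module $U$. After conjugation in $S$, the group $H=\Gamma/X$ contains $\langle t\rangle\times R\ge B$. On $B$ we have $[U]=w(\theta')=w(\theta)$.
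\end{proof}

\section{Proof of Theorems A and B}

In the next two lemmas $G$ is an $M$-group, and $X\in\cC$ is a normal subgroup of odd order.

\begin{lemma}\label{l:tame}
For every odd prime $p$ the group $X$ is tame. Let $\theta\in\Irr(X)$, let $S\le G(\theta)/X$ have odd order, and let $F$ be a nilpotent normal subgroup of $G/X$. Then $w(\theta)\in\cW(S)$ is inflated from $S/(S\cap F)$.
\end{lemma}

\begin{proof}
Assume first that $X$ is tame, and let $Q$ be the Sylow $q$-subgroup of $S\cap F$. We must show that $w(\theta)$ is inflated from $S/Q$. If $q=p$, then $Q$ acts trivially on all simple $\FF_pS$-modules. If $q\ne p$, let $B\le S$ be as in Lemma \ref{l:detect}(c), and take $H$ and $U$ from Theorem E. Then $B\cap Q\le H\cap O_q(F)\le O_{p'}(H)$ centralizes $U$. So Lemma \ref{l:detect}(c) applies.

Tameness follows by induction on $n$. For suppose that $X_{n-1}$ is tame. Take a tower of length $n$ and a group $Y$ of odd order with $W_n\le Y\le G_n$. The previous paragraph, applied to $X_{n-1}$ with $F=X_n/X_{n-1}$, shows that $[V_1]+\dots+[V_{n-1}]$ is inflated from $Y/W_n$. So is $[V_n]$.
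\end{proof}

\begin{lemma}\label{l:limit}
Let $X\le Y\le G$ with $|Y|$ odd, and let $\theta\in\Irr(X)$. Then $(Y,X,\theta)$ has a linear reduction $(Y^*,X^*,\theta^*)$ such that $\theta^*$ is $Y^*$-invariant and $X^*/Z(\theta^*)$ is abelian and anisotropic, with class $w(\theta)$ on $Y^*/X^*\cong Y(\theta)/X$ for every odd prime $p$.
\end{lemma}

\begin{proof}
Take a tower for $\theta$, and use induction on $n$. Let $(Y',X',\theta')$ be such a reduction of $(Y,X_{n-1},\theta_{n-1})$, and put $E=Y'\cap X$. The same steps reduce $(Y,X,\theta)$ to a triple $(Y',E,\varphi)$ with $\varphi\in\Irr(E|\theta')$. We work modulo $\Ker(\theta')$, so that $Z=Z(X')$ is central in $Y'$.

By Lemmas \ref{l:tame} and \ref{l:detect}(a), the group $E$ centralizes $X'/Z$. It therefore induces inner automorphisms on $X'$, so $E=X'C$ with $C=C_E(X')$. As $[C,C]\le C\cap X'=Z$, the group $E/Z$ is abelian, and $\varphi$ is the only irreducible character over some linear character $\lambda$ of $Z(E)$. Moreover
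\[
E/Z(E)\cong X'/Z\times C/Z(C).
\]
The second factor is dual to the stabilizer of $\varphi$ in $\Irr(E/X')$. Now $E/X'\cong X(\theta_{n-1})/X_{n-1}\cong W_n/W_{n-1}$, and $\varphi$ and $\gamma_n$ induce the same character of $X(\theta_{n-1})$. So their stabilizers correspond, and $C/Z(C)\cong V_n$.

Thus $(Y'(\lambda),E,\varphi)$ is a linear reduction in which $E/Z(\varphi)$ has class $w(\theta_{n-1})+[V_n]=w(\theta)$. Reduce once more, using the inverse image of a maximal isotropic submodule $I$. This replaces $E/Z(\varphi)$ by the anisotropic module $I^\perp/I$, and \eqref{e:perp} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X$ be the nilpotent residual of $N$, and let $\theta\in\Irr(X)$ lie under $\psi$. Take $(Y^*,X^*,\theta^*)$ from Lemma \ref{l:limit}. The same steps reduce $(Y,N,\psi)$ to a triple $(Y^*,N^*,\psi^*)$, where $N^*=Y^*\cap N$ and $\psi^*$ lies over $\theta^*$. By Lemma \ref{l:tame}, with $F=N/X$, and Lemma \ref{l:detect}(a), the group $N^*$ centralizes $X^*/Z(\theta^*)$. It also centralizes $Z(\theta^*)/\Ker(\theta^*)$, and $N^*/X^*$ is nilpotent. So $N^*/\Ker(\theta^*)$ is nilpotent. As $\Ker(\theta^*)$ is normal in $Y^*$ and lies in $\Ker(\psi^*)$, every linear limit of $(Y^*,N^*,\psi^*)$ is nilpotent.
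\end{proof}

\begin{proof}[Proof of Theorem A]
We use induction on $|G|$. The hypothesis on $N$ passes to its subgroups and quotients. We may take $X$ to be the supersolvable residual of $N$, and $A$ the $\cC$-residual of $X$. Both are then normal in $G$. Let $\psi\in\Irr(N)$.

Suppose first that $A=1$, and let $\theta\in\Irr(X)$ lie under $\psi$. Fix an odd prime $p$ and a $p'$-element $t\in N(\theta)/X$. Apply Theorem E with $R_0=1$ and any odd prime $q$ not dividing $p|G|$, to get $H$ and $U$. The group $H_1=H\cap(N/X)$ is supersolvable, so $H_1/O_{p',p}(H_1)$ has exponent dividing $p-1$. Hence $t^{p-1}\in O_{p'}(H_1)\le O_{p'}(H)$, and $t$ is diagonalizable on $U$. A nontrivial one-dimensional module for a group of odd order is not self-dual, while $C_U(t)$ is nondegenerate and so has even dimension. Thus $w(\theta)=0$ on $\langle t\rangle$. By Lemma \ref{l:detect}(b), $w(\theta)=0$ on $N(\theta)/X$, for every odd $p$.

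Now apply Lemma \ref{l:limit} with $Y=N$. By Lemma \ref{l:detect}(a) the module $X^*/Z(\theta^*)$ is trivial, so $\theta^*$ is linear. Then $Y^*/\Ker(\theta^*)$ is a central extension of a supersolvable group, hence an $M$-group. As $\psi$ is induced from one of its characters, $\psi$ is monomial.

Suppose next that $A\ne1$. If $A$ is abelian, put $M=X$ and $A_0=A$. Otherwise let $M$ be the last nonabelian term of the derived series of $A$, and put $A_0=[M,M]$. This is the nilpotent residual of $M$, because the Sylow subgroups of $M$ are abelian. In both cases $M\unlhd G$, and $A_0\neq1$ is an abelian residual of $M$ for a saturated formation containing the nilpotent groups. By the theorem of Gasch\"utz and Shult \cite[IV.5.18]{dh}, the complements to $A_0$ in $M$ are the projectors of $M$ for that formation. So they are conjugate and self-normalizing, and the normalizer in $G$ of one of them is a complement to $A_0$ in $G$.

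Let $\lambda\in\Irr(A_0)$ lie under $\psi$. Since $G$ splits over $A_0$, the character $\lambda$ extends to a linear character $\hat\lambda$ of $G(\lambda)$. For $\eta\in\Irr(G(\lambda)/A_0)$, the product $\hat\lambda\eta$ is the Clifford correspondent over $\lambda$ of a monomial character. So it is monomial \cite[Problem 6.11]{is}, and so is $\eta$. Hence $G(\lambda)/A_0$ is an $M$-group. By induction so is $N(\lambda)/A_0$. The Clifford correspondent of $\psi$ over $\lambda$ is the product of a linear character and an irreducible character of $N(\lambda)/A_0$. It is therefore monomial, and so is $\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{da1} E. C. Dade, Normal subgroups of $M$-groups need not be $M$-groups, Math. Z. \textbf{133}, 313--317 (1973)

\bibitem{da} E. C. Dade, Monomial characters and normal subgroups, Math. Z. \textbf{178}, 401--420 (1981)

\bibitem{dh} K. Doerk, T. Hawkes, Finite Soluble Groups. Berlin: de Gruyter 1992

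\bibitem{do} L. Dornhoff, $M$-groups and $2$-groups, Math. Z. \textbf{100}, 226--256 (1967)

\bibitem{go} D. Gorenstein, Finite Groups. New York: Harper and Row 1968

\bibitem{gu} E. L. Gunter, $M$-groups with Sylow towers, Proc. Amer. Math. Soc. \textbf{105}, 555--563 (1989)

\bibitem{hh} Z. Huang, Z. Hua, Supermonomiality of odd-order $M$-groups, arXiv:2612.24539 (2026)

\bibitem{is73} I. M. Isaacs, Characters of solvable and symplectic groups, Amer. J. Math. \textbf{95}, 594--635 (1973)

\bibitem{is} I. M. Isaacs, Character Theory of Finite Groups. New York: Academic Press 1976

\bibitem{iss} I. M. Isaacs, Characters of Solvable Groups. Providence: American Mathematical Society 2018

\bibitem{le} M. L. Lewis, $M$-groups of order $p^aq^b$: a theorem of Loukaki, J. Algebra Appl. \textbf{5} (2006)

\bibitem{lot} M. Loukaki, Normal subgroups of odd order monomial $p^aq^b$-groups, Thesis, University of Illinois at Urbana--Champaign, 2001, arXiv:math/0412386

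\bibitem{loh} M. Loukaki, Hyperbolic modules and cyclic subgroups, J. Algebra \textbf{266}, 34--50 (2003)

\bibitem{lo} M. Loukaki, Extendible characters and monomial groups of odd order, arXiv:math/0412383 (2004)

\bibitem{pa} A. Parks, Nilpotent by supersolvable $M$-groups, Canad. J. Math. \textbf{37}, 934--962 (1985)

\bibitem{se} G. Seitz, $M$-groups and the supersolvable residual, Math. Z. \textbf{110}, 101--122 (1969)

\bibitem{wa} R. W. van der Waall, On the embedding of minimal non-$M$-groups, Indag. Math. \textbf{36}, 157--167 (1974)

\end{thebibliography}
\end{document}
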